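\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\numberwithin{equation}{section}

\begin{document}
\title[Periodic solutions of Duffing equations]{The sharp range for at most three\\ periodic solutions of Duffing equations\\ with cubic nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Duffing equation
$$
x''+cx'+ax-x^{3}=h(t),\qquad a,c>0, \eqno{(*)}
$$
has at most three $T$-periodic solutions for every $T$-periodic forcing $h$. This happens if and only if $a\le a_*$, where $a_*$ is given by a minimum problem and satisfies $\frac23\Lambda<a_*<\frac{8}{\pi^2}\Lambda$, with $\Lambda=\pi^2/T^2+c^2/4$. The constant $\frac23$ is optimal. For $a\le a_*$ we describe the exact multiplicity and the stability of the solutions for all $h$. For $a>a_*$ there can be five solutions, which disproves, for every $c$ and $T$, a conjecture of Chen and Li on arbitrary forcing. If the period is allowed to vary, the number of solutions is at most three when $a\le c^2/6$ and is unbounded when $a>c^2/6$.
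\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the periodic problem
\begin{equation}\label{duf}
F(x):=x''+cx'+ax-x^{3}=h(t),\quad x(0)=x(T),\quad x'(0)=x'(T),
\end{equation}
where $a,c,T>0$ and $h$ is a continuous $T$-periodic function of arbitrary sign and size. We put
\[
\omega=\frac{2\pi}{T},\qquad \Lambda=\frac{\pi^2}{T^2}+\frac{c^2}{4}=\frac{\omega^2+c^2}{4},\qquad h_0=\sqrt{4a^3/27}.
\]
Ortega \cite{Ort} related the stability of a periodic solution to its index when the slope of the restoring force is at most $\Lambda$. Chen, Li and Hou \cite{CLH} counted the solutions for small $h$. Chen and Li \cite{CL} then proved the following.
\begin{quotation}
Let $a<\Lambda$. If $h>h_0$, then (\ref{duf}) has a single solution, and it is unstable. If $0<h<h_0$, there are exactly three, they are ordered, and only the middle one is stable.
\end{quotation}
In \cite{CL2} they obtained an S-shaped solution curve for the forcings $\lambda h$, $\lambda\in\R$, with $h>0$. \v{S}remr \cite{Sr1,Sr2} allows $h$ to change sign, but treats positive solutions of undamped equations. At the end of \cite{CL} it is conjectured that, for $a<\Lambda$, there are at most three solutions for any $h$ (or at least for any positive $h$). A precise global cusp structure of $F$ is also conjectured there.

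The first-order operator $x'+x^3-x$ is indeed a global cusp, by a theorem of Malta, Saldanha and Tomei \cite{MST}. For the self-adjoint Neumann problem $-\Delta u-\lambda u+u^3=h$, Ruf proved that there are at most three solutions for small $\lambda>0$ \cite{R1}, and found five solutions for larger $\lambda$ \cite{R2,R3}. We find the exact point of transition for (\ref{duf}). It is described by linear equations.

\begin{definition}
A number $a$ is \emph{critical} if there are $u\in L^2_T$, a periodic measure $q\ge 3u^2$, and $\phi,\psi,z\in H^1_T$ with $\phi,\psi>0$, such that
\begin{gather}
\phi''+c\phi'+a\phi=q\phi,\qquad \psi''-c\psi'+a\psi=q\psi,\label{eig}\\
z''+(c+2\phi'/\phi)z'=6u\phi,\label{zeq}\\
\int\phi\psi z'^2\ge 2\int\phi^3\psi.\label{crit}
\end{gather}
\end{definition}

\begin{thm}\label{A}
There is a least critical number $a_*=a_*(c,T)$, and it has the following properties.
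\begin{enumerate}
\item If $0<a\le a_*$, then \textup{(\ref{duf})} has at most three solutions for every $h\in C_T$.
\item If $a>a_*$, then \textup{(\ref{duf})} has at least five solutions for all $h$ in a nonempty open subset of $C_T$.
\item $\displaystyle \frac23\Lambda<a_*<\frac{c^2}{5}+\frac{8}{T^2}<\frac{8}{\pi^2}\Lambda$.
\end{enumerate}
\end{thm}

Thus, for every $c$ and $T$, the conjecture on arbitrary forcing holds on the first two thirds of the range $0<a<\Lambda$ and fails on the last sixth.

Let $\Sigma$ be the singular set of $F\colon C^2_T\to C_T$. Let $C$ be the set of $x\in\Sigma$ with $\int x\phi^2\psi=0$, where $\phi$ and $\psi$ span the kernels of $DF(x)$ and of its adjoint. The next theorem gives the structure conjectured in \cite[Question 3]{CL}. By Theorem \ref{A}(2), its range cannot be enlarged.

\begin{thm}\label{B}
Let $0<a\le a_*$. Then $F$ is one-to-one on $\Sigma$, and $C_T\setminus F(\Sigma)$ has exactly two components $A_1$ and $A_3$, both open. Moreover:
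\begin{enumerate}
\item for $h\in A_1\cup F(C)$ there is exactly one solution, and it is unstable;
\item for $h\in F(\Sigma)\setminus F(C)$ there are exactly two, ordered and both unstable;
\item for $h\in A_3$ there are exactly three, ordered, with the middle one asymptotically stable and the outer ones unstable;
\item for each $h$, the set $\{r\in\R: h+r\in A_3\}$ is a bounded open interval, possibly empty;
\item if $a<a_*$, then $\Sigma$ is a hypersurface, $C$ is a hypersurface of $\Sigma$, the points of $\Sigma\setminus C$ are folds, and the points of $C$ are cusps.
\end{enumerate}
\end{thm}

For bounds that do not depend on the period, the threshold is explicit.

\begin{thm}\label{C}
If $0<a\le c^2/6$, then \textup{(\ref{duf})} has at most three solutions for all $T$ and $h$. If $a>c^2/6$ and $N\in\mathbb N$, then for every sufficiently large $T$ there is an $h$ for which \textup{(\ref{duf})} has at least $N$ solutions. In particular, the constant $\frac23$ in Theorem \textup{\ref{A}} is optimal.
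\end{thm}

We use the global reduction to one variable of \cite{BP,MST}. Condition (\ref{crit}) is a damped version of the third-derivative test used in \cite{R1}. The new steps are to enlarge the class of equations so that the threshold is attained, to show that extra solutions first appear at a degenerate cusp, and to prove the sharp inequality of Lemma \ref{low}.

Our notation is as follows.
\begin{enumerate}
\item $C_T$, $C^2_T$, $L^2_T$, $H^{1}_T$, $H^{-1}_T$ are spaces of $T$-periodic functions or distributions.
\item $\int$ denotes integration over one period, $\bar y$ is the mean of $y$, and $D=d/dt$.
\item $u^\pm=\max(\pm u,0)$.
\end{enumerate}

\section{Linear periodic problems and a scalar reduction}

Recall that $H^1_T$ is an algebra which acts on $H^{-1}_T$, and that bounded sets of measures are relatively compact in $H_T^{-1}$. A function whose second derivative is a measure is Lipschitz, with derivative of bounded variation. This justifies the integrations by parts below. Part (1) of the first lemma extends to measures the maximum principle of Torres and Zhang \cite{TZ}.

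\begin{lma}\label{max}
Let $a\le a_1$, where $0<a_1<\Lambda$. Let $Q\ge0$ be a periodic measure, $L=D^2+cD+a-Q$, and $0\ne w\in H^1_T$.
\begin{enumerate}
\item If $Lw\ge0$ or $Lw\le0$, then $w$ has no zeros. The same holds for $L^*=D^2-cD+a-Q$.
\item If $w>0$ and $Lw\ge0$, then $\int Q$ is bounded by a constant depending only on $a_1,c,T$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Suppose that $Lw\ge0$ and $w(t_0)=0$. Testing with $e^{ct}w^+$ on $[t_0,t_0+T]$ gives $\int e^{ct}(w^+)'^2\le a\int e^{ct}(w^+)^2$. The first Dirichlet eigenvalue of $-D^2-cD$ on this interval is $\Lambda$, so $w^+=0$. Then $v=-w\ge0$ satisfies $(e^{ct}v')'\le e^{ct}(Q+|a|)v$. The right side has no atom at $t_0$, so $v'(t_0+)\le v'(t_0-)\le0$. Hence $v'(t)\le K\max_{[t_0,t]}v$ on $[t_0,t_0+T]$ for some $K$, and Gronwall's lemma gives $v=0$, a contradiction. For $L^*$, reverse time.

(2) The periodic Green function $\Gamma$ of $D^2+cD+a_1$ is continuous and has no zeros by (1). It is positive because $a_1\int\Gamma=1$. Hence $w\ge\Gamma*(Qw)\ge(\min\Gamma)(\min w)\int Q$.
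\end{proof}

Call a triple $(u,q,k)$ \emph{admissible} if $u\in L^2_T$, $q\ge3u^2$ is a periodic measure, and $k\in H^{-1}_T$. The corresponding \emph{admissible equation} is
\begin{equation}\label{adm}
G(y):=y''+cy'+ay-y^3-3uy^2-qy-k=0,\qquad y\in H^1_T.
\end{equation}
Problem (\ref{duf}) is the case $(0,0,h)$. If $y_0$ is a solution, the substitution $y\to y_0+y$ leads to the admissible triple $(u+y_0,\,q+6uy_0+3y_0^2,\,0)$. So any given solution can be moved to $0$. We have
\[
G(y_2)-G(y_1)=(D^2+cD+a-Q(y_1,y_2))(y_2-y_1),
\]
where
\begin{equation}\label{Q}
Q(y_1,y_2)=(q-3u^2)+3\Big(u+\frac{y_1+y_2}{2}\Big)^2+\frac{(y_2-y_1)^2}{4}.
\end{equation}
Thus Lemma \ref{max} applies to differences and to $DG(y)=D^2+cD+a-Q(y,y)$.

\begin{lma}\label{fib}
Let $a<\Lambda$. For each $\xi\in\R$ there is a unique $y_\xi\in H^1_T$ of mean $\xi$ such that $G(y_\xi)$ is a constant $s(\xi)$. Moreover:
\begin{enumerate}
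\item $y_\xi$ and $s$ are real analytic in $\xi$, $\partial_\xi y_\xi>0$, and $s(\xi)\to\mp\infty$ as $\xi\to\pm\infty$;
\item $DG(y_\xi)$ is invertible if and only if $s'(\xi)\ne0$; otherwise its kernel is spanned by $\partial_\xi y_\xi$, and that of its adjoint by a function $\psi>0$;
\item on compact $\xi$-intervals, $s$ and its derivatives depend smoothly on $(a,u,q,k)$ in the topology of $\R\times(H^{-1}_T)^3$.
\end{enumerate}
\end{lma}

\begin{proof}
The polynomial map $\Phi(y)=(\bar y,\ G(y)\bmod\R)$ from $H^1_T$ to $\R\times H^{-1}_T/\R$ is a compact perturbation of the isomorphism $y\mapsto(\bar y,\ y''\bmod\R)$. A function of mean zero has a zero, so $\Phi$ and its derivatives $D\Phi(y)$ are injective by Lemma \ref{max}(1). For $v=y-\bar y$, (\ref{Q}) gives
\[
\int v'^2+\frac14\int v^4\le a\int v^2+\int\big(G(\bar y)-G(y)\big)v .
\]
Since $\bar v=0$, this bounds $y$ in terms of $\Phi(y)$. Hence $\Phi$ is proper, and so it is an analytic diffeomorphism. Likewise,
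\[
T\xi s(\xi)=\int G(y_\xi)y_\xi\le -\int\Big(y_\xi'^2+\frac14y_\xi^4-ay_\xi^2+ky_\xi\Big)\le K-\frac{T\xi^4}{8}
\]
with $K$ independent of $\xi$.

The function $\varphi=\partial_\xi y_\xi$ has mean $1$ and satisfies $DG(y_\xi)\varphi=s'(\xi)$, so it is positive. If $DG(y_\xi)v=0$, then $v-\bar v\varphi$ lies in the kernel of $D\Phi(y_\xi)$ and hence vanishes. Together with the Fredholm alternative and Lemma \ref{max}(1), this gives (2). Part (3) follows from the implicit function theorem and uniqueness.
\end{proof}

The solutions of (\ref{adm}) are therefore ordered and correspond to the zeros of $s$. These are finite in number, and their total multiplicity is odd. If $s'(\xi)=0$ and a dot denotes the derivative with respect to a parameter in $G$, then pairing with $\psi$ gives
\begin{equation}\label{dot}
\dot s(\xi)\int\psi=\int\dot G(y_\xi)\psi .
\end{equation}

\begin{lma}\label{der}
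Let $a<\Lambda$ and $k=0$. Then $s'(0)=0$ if and only if \textup{(\ref{eig})} has positive solutions. In that case, with $\bar\phi=1$,
\[
s''(0)\int\psi=-6\int u\phi^2\psi ,
\]
and $s''(0)=0$ if and only if \textup{(\ref{zeq})} has a periodic solution $z$. If so, then
\[
s'''(0)\int\psi=3\int\phi\psi z'^2-6\int\phi^3\psi .
\]
\end{lma}

\begin{proof}
The first claim is Lemma \ref{fib}(2). Let $L=DG(0)$, and let $w=\partial_\xi^2y_\xi$ at $\xi=0$. Differentiating $G(y_\xi)=s(\xi)$ twice gives $Lw=6u\phi^2+s''(0)$, while (\ref{zeq}) says $L(\phi z)=6u\phi^2$. This proves the claims about $s''(0)$. If $s''(0)=0$ we may take $w=\phi z$, and a third differentiation gives
\[
s'''(0)\int\psi=-18\int u\phi^2\psi z-6\int\phi^3\psi .
\]
By (\ref{eig}), $J=\phi'\psi-\phi\psi'+c\phi\psi$ is constant, and (\ref{zeq}) becomes
\begin{equation}\label{zdiv}
(\phi\psi z')'+Jz'=6u\phi^2\psi .
\end{equation}
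Multiplying by $z$ and integrating, we get $6\int u\phi^2\psi z=-\int\phi\psi z'^2$.
\end{proof}

The next lemma shows that admissible equations have no more solutions than Duffing equations can have.

\begin{lma}\label{real}
Let $a<\Lambda$, and suppose that some admissible equation has at least $N$ solutions. Then there is $\delta>0$ such that, for every $a'>a-\delta$, problem \textup{(\ref{duf})} with coefficient $a'$ has at least $N$ solutions for a nonempty open set of $h$. If $N$ is even, it may be replaced by $N+1$ in the conclusion.
\end{lma}

\begin{proof}
Suppose that $s$ has $n_0$ zeros where it changes sign, $n_+$ zeros that are local minima, and $n_-$ that are local maxima. For small $\varepsilon>0$, the function $s\mp\varepsilon$ has at least $n_0+2n_\pm$ zeros, and all its zeros are simple. After adding a constant to $k$, we therefore have an odd number, at least $N$, of nondegenerate solutions. They persist under small perturbations of $(a,u,q,k)$ in $\R\times(H^{-1}_T)^3$. For $a'>a$, the equation is unchanged if $(a,q)$ is replaced by $(a',q+a'-a)$.

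It remains to approximate an admissible equation by Duffing equations. By mollifying and adding a small constant to $q$, we may assume that $u,q,k$ are smooth and $q=3u^2+\frac32b^2$ with $b>0$ smooth. Put $u_n=u+b\sin n\omega t$. Then $u_n\to u$ and $3u_n^2\to q$ in $H^{-1}_T$. The equation with triple $(u_n,3u_n^2,k)$ is $F(u_n+y)=F(u_n)+k$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $\A$ be the set of $a<\Lambda$ for which some admissible equation has at least four solutions. The difference $w>0$ of two solutions satisfies $a\int w=\int Qw>0$, so $\A\subset(0,\Lambda)$. By Lemma \ref{real}, $\A$ is either empty or an open interval with right endpoint $\Lambda$.

\begin{lma}\label{mult}
Let $a<\Lambda$ and $a\notin\A$. For every admissible triple, either $s$ has only one zero, or it has exactly three zeros counted with multiplicity.
\end{lma}

\begin{proof}
Suppose that $s$ has at least two distinct zeros.

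First we exclude a zero of multiplicity at least three. Move it to $0$, so that $k=0$ and $\int u\phi^2\psi=0$. By the symmetry $(y,u)\to(-y,-u)$, we may assume that there is another zero $\xi_2>0$. If $u=0$, testing $G(y_{\xi_2})=0$ with $\psi$ gives $\int y_{\xi_2}^3\psi=0$, although $y_{\xi_2}>0$. Hence $u^+\ne0$ and $u^-\neq0$. We now decrease $|u|$ and keep $q$ fixed. This preserves admissibility, the functions $\phi$ and $\psi$, and the equalities $s(0)=s'(0)=0$. Write $s_\varepsilon$ for the perturbed function, with $\varepsilon>0$ small.

If $s(\xi_1)>0$ for some $\xi_1>0$, replace $u$ by $u+\varepsilon u^-$. Then $s_\varepsilon''(0)<0$ and $s_\varepsilon(\xi_1)>0$. So $s_\varepsilon$ vanishes at $0$ and in each of $(-\infty,0)$, $(0,\xi_1)$, $(\xi_1,\infty)$.

Otherwise $s\le0$ on $(0,\infty)$. Then $s'(\xi_2)=0$, and $s(\xi_1)<0$ for some $\xi_1\in(0,\xi_2)$. Replace $u$ by $u-\varepsilon u^+$. Then $s''_\varepsilon(0)>0$ and $s_\varepsilon(\xi_1)<0$, while $s_\varepsilon(\xi_2)>0$ by (\ref{dot}), since $\dot G(y)=3u^+y^2$. So $s_\varepsilon$ vanishes at $0$ and in each of $(0,\xi_1)$, $(\xi_1,\xi_2)$, $(\xi_2,\infty)$. Both cases contradict $a\notin\A$.

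Next suppose that there are two double zeros, with solutions $y_1<y_2$ and positive adjoint kernel elements $\psi_1,\psi_2$. Put $w=y_2-y_1$ and $Q_i=Q(y_i,y_i)$. By (\ref{Q}),
\[
Q(y_1,y_2)=\tfrac12(Q_1+Q_2)-\tfrac12w^2.
\]
If $\psi_1$ and $\psi_2$ were proportional, then $Q_1=Q_2$ and $DG(y_1)w=-w^3/2$. Testing with $\psi_1$ shows that this is impossible. By (\ref{dot}), we can therefore perturb $k$ so that $\dot s$ has prescribed signs at the two zeros. Then both zeros split, and we get four solutions.

Finally, a double zero together with two simple zeros yields four solutions after a small constant is added to $k$. So the total multiplicity is at most three. Since it is odd, it equals three.
\end{proof}

\begin{lma}\label{thr}
There is a least critical number $a_*$. It satisfies $a_*<c^2/5+8/T^2$, and $\A=(a_*,\Lambda)$.
\end{lma}

\begin{proof}
Take $q=a$, $\phi=\psi=1$ and $u=\sqrt{a/3}\,\operatorname{sgn}\sin\omega t$. Then (\ref{zeq}) is solvable. Summing over odd $l>0$ and using the Cauchy--Schwarz inequality, we find
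\[
\frac1T\int z'^2=\frac{96a}{\pi^2}\sum\frac1{l^2(c^2+l^2\omega^2)}
>\frac{96a}{\pi^2}\,\frac{(\sum l^{-4})^2}{c^2\sum l^{-6}+\omega^2\sum l^{-4}}=\frac{2a}{c^2/5+8/T^2}.
\]
Here $\sum l^{-4}=\pi^4/96$ and $\sum l^{-6}=\pi^6/960$. So there is a critical number below $c^2/5+8/T^2<\Lambda$.

Let $a_0$ be any critical number, with data $(u,q,\phi,\psi)$, and let $a_0<a<\Lambda$. Replacing $q$ by $q+a-a_0$ preserves (\ref{eig}). On the hyperplane $\{u:\int u\phi^2\psi=0\}$, the expression $\int\phi\psi z'^2$ is a positive definite quadratic form in $u$. Choose $v\ne0$ in this hyperplane, uniformly small and vanishing outside a set on which $u$ is bounded, so that $3(u\pm v)^2\le q+a-a_0$. By the parallelogram law, one of $u\pm v$ satisfies (\ref{crit}) strictly. For this choice and $k=0$, Lemma \ref{der} gives $s(0)=s'(0)=s''(0)=0<s'''(0)$. Since $s(+\infty)=-\infty$, there is another zero, and Lemma \ref{mult} shows that $a\in\A$.

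Hence $\A=(a_*,\Lambda)$ for some $a_*\ge0$ which does not exceed any critical number. It remains to prove that $a_*$ is critical. Let $a_n\downarrow a_*$, and take triples $(u_n,q_n,0)$ with four solutions, of which the smallest is $0$ and the largest is $w_n$. We have
\[
Q(0,w_n)=q_n+3u_nw_n+w_n^2\ge q_n/4,\qquad Q(0,w_n)\ge w_n^2/4 .
\]
By Lemma \ref{max}(2), $\int q_n$ and $\int w_n^2$ are bounded. In particular, the four zeros of $s_n$ stay in a compact interval. Along a subsequence, $u_n\to u$ weakly in $L^2_T$ and $q_n\to q$ weakly as measures. Both sequences then converge in $H_T^{-1}$, and $q\ge3u^2$ by lower semicontinuity.

By Lemma \ref{fib}(3) and Rolle's theorem, the function $s$ belonging to $a_*$ and $(u,q,0)$ has at least four zeros counted with multiplicity. Since $a_*\notin\A$, Lemma \ref{mult} shows that they all coincide, at $\xi=0$. Thus $s'(0)=s''(0)=s'''(0)=0$, and $a_*$ is critical by Lemma \ref{der}.
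\end{proof}

\begin{lma}\label{low}
Every critical number is greater than $\frac23\Lambda$.
\end{lma}

\begin{proof}
Suppose not. After adding a constant to $q$, we may assume that $a=\frac23\Lambda$ is critical. After rescaling $t$, $u$ and $z$, we may also assume that
\[
c^2=\gamma,\qquad \omega^2=1-\gamma,\qquad a=\tfrac16,\qquad 0<\gamma<1 .
\]
Put $m=\phi\psi$ and $n=\sqrt m$, and normalize $\psi$ so that $\int dt/m=T$. Then $\sigma=\int_0^tdt/m$ is a new time with the same period $T$. Integrating $J/m$ shows that $J=c$, that is,
\begin{equation}\label{wr}
\phi'/\phi-\psi'/\psi=c(1/m-1).
\end{equation}
Write $\langle f\rangle=\int f\,\phi/\psi$ and set
\[
M=\langle m^2\rangle=\int\phi^3\psi,\qquad J_j=\langle qm^j\rangle,\qquad A=\int mz'^2 .
\]
We shall prove that $A<12aM=2M$, contrary to (\ref{crit}).

By (\ref{eig}) and (\ref{wr}), the function $v=\phi^{(1+\epsilon)/2}\psi^{(1-\epsilon)/2}$ satisfies
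\begin{equation}\label{erm}
\frac{v''+\epsilon cv'}{v}=q-a+\frac{\gamma}{4}(1-\epsilon^2)(1-m^{-2}).
\end{equation}
The case $\epsilon=0$ is an equation for $n$.

\emph{Step 1: $m\le3$.} For $T$-antiperiodic $\eta$ we have
\[
N(\eta):=\int(\eta'^2+c^2\eta^2/4)\ge\Lambda\int\eta^2.
\]
If $\eta(t)=n(t)\hat\eta(\sigma(t))$, then (\ref{erm}) and an integration by parts give
\[
N(\hat\eta)=N(\eta)+\int(q-a)\eta^2\ge\tfrac13N(\eta).
\]
Let $N_0>0$ be the minimum of $N$ over antiperiodic functions taking the value $1$ at a given point. It does not depend on the point. Take for $\hat\eta$ the minimizer for the point $\sigma(t_0)$. Then $N_0\ge\frac13N(\eta)\ge\frac13m(t_0)N_0$.

\emph{Step 2: bounds for $J_2,J_3,J_4$.} By (\ref{wr}), $\langle1-1/m\rangle=0$. Hence
\[
d_j:=\langle m^j-m^{j-1}\rangle=\big\langle(1+m+\dots+m^{j-1})(m-1)^2/m\big\rangle\ge0 .
\]
Put $\delta=d_3/13$. Since $m\le3$, we have $d_1\ge\delta$, $d_2\ge4\delta$ and $d_4\le40\delta$.

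Take $\epsilon=1/j$ and $f=v^j$, so that $f^2=m^j\phi/\psi$. Multiplying (\ref{erm}) by $f^2$ and integrating gives
\[
J_j=a\langle m^j\rangle-\frac{2j-1}{j^2}\int f'^2-\frac{(j^2-1)\gamma}{4j^2}(d_j+d_{j-1}).
\]
The function $fe^{i\omega\sigma/2}$ is antiperiodic in $t$. Wirtinger's inequality for it reads
\[
\int f'^2\ge\frac{\omega^2}{4}\int f^2(1-m^{-2})=\frac{1-\gamma}{4}(d_j+d_{j-1}).
\]
Consequently,
\begin{equation}\label{Js}
\begin{aligned}
J_2-aM&\le-\tfrac3{16}(d_1+d_2)\le-\tfrac{15}{16}\delta,\\
J_3-aM&\le\tfrac16d_3-\tfrac{5+3\gamma}{36}(d_2+d_3)\le-\tfrac{7+51\gamma}{36}\delta,\\
J_4-aM&\le\tfrac{11-24\gamma}{192}(d_3+d_4).
\end{aligned}
\end{equation}

\emph{Step 3: the cases $\delta=0$ and $\gamma>11/24$.} Put $g=6u\phi^2\psi$. Equation (\ref{zdiv}) becomes $z_{\sigma\sigma}+cz_\sigma=mg$, and $A=\int z_\sigma^2\,d\sigma$. Let $g_l$ be the Fourier coefficients of $mg$ with respect to $\sigma$, normalized so that Parseval's identity reads $\sum|g_l|^2=\int(mg)^2d\sigma$. Then $g_0=0$, and
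\begin{equation}\label{four}
A=\sum_{l\ne0}\frac{|g_l|^2}{\gamma+l^2(1-\gamma)}\le\sum|g_l|^2=36\langle u^2m^4\rangle\le12J_4 .
\end{equation}
If $\delta=0$, then $m=1$, $\phi$ is constant and $q=a$, so $J_4=aM$. Equality throughout (\ref{four}) would require $u$ to be a first harmonic with $3u^2=a$ almost everywhere, which is impossible. If $\delta>0$ and $\gamma>11/24$, then $J_4<aM$ by (\ref{Js}). In both cases $A<12aM$.

\emph{Step 4: the case $\delta>0$, $\gamma\le11/24$.} By convexity, $(\gamma+l^2(1-\gamma))^{-1}\le\gamma+(1-\gamma)l^{-2}$. Hence
\begin{equation}\label{split}
A\le12\gamma J_4+(1-\gamma)^2B,
\end{equation}
where
\[
B=\sum_{l\neq0}\frac{|g_l|^2}{l^2\omega^2}=\sup_{\zeta\in H^1_T}\int(2g\zeta-m\zeta'^2)\,dt .
\]
We estimate $B$ using a third time variable. Put $\rho=(2+1/m)/3$, $d\tau=\rho\,dt$ and $\chi=\sqrt{m\rho}$. The period in $\tau$ is again $T$. Since $\int g=0$, we may add a constant to $\zeta$ so that $\int\chi\zeta\,d\tau=0$. Wirtinger's inequality gives
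\[
\int m\zeta'^2dt=\int\big((\chi\zeta)_\tau^2+\chi\chi_{\tau\tau}\zeta^2\big)d\tau
\ge\int\big(\omega^2m\rho^2+\chi(\chi'/\rho)'\big)\zeta^2dt .
\]
Now $\chi'/\rho=\frac23(n/\chi)^3n'$, and $n/\chi$ is an increasing function of $n$. Therefore
\[
\chi(\chi'/\rho)'\ge\frac{2m}{3\rho}\,\frac{n''}{n}\ge\frac{2m}{3\rho}\Big(3u^2-\frac16+\frac\gamma4(1-m^{-2})\Big).
\]
With $b=\frac{19}{27}-\gamma$, we have the algebraic identity
\begin{multline*}
(1-\gamma)\rho^2-\frac{2}{3\rho}\Big(\frac16-\frac\gamma4(1-m^{-2})\Big)\\
=\frac5{27}+\frac bm+\Big(1-\frac1m\Big)^2\Big(\frac{1-\gamma}{9}-\frac{2+9\gamma}{162\rho}\Big).
\end{multline*}
Since $\rho>2/3$, the last factor is at least $(10-21\gamma)/108>0$. Thus
\[
\int m\zeta'^2\ge\int mR\zeta^2,\qquad R=\frac5{27}+\frac bm+\frac{2u^2}{\rho},
\]
and so $B\le\int g^2/(mR)=12\langle3u^2m^2/R\rangle$. As $\frac5{27}+b+\frac19=1-\gamma$, the Cauchy--Schwarz inequality gives
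\[
(1-\gamma)^2\,\frac{3u^2}{R}\le3u^2\Big(\frac5{27}+bm\Big)+\frac{\rho}{54}.
\]
Also $\langle m^2\rho\rangle=M-d_2/3\le M$. Inserting these bounds in (\ref{split}), we obtain
\[
\frac A{12}\le\frac5{27}J_2+bJ_3+\gamma J_4+\frac19aM .
\]
The four weights $\frac5{27},b,\gamma,\frac19$ add up to $1$. Using (\ref{Js}), $d_3+d_4\le53\delta$ and $b\ge\frac23-\gamma$, we conclude that
\begin{align*}
\frac{A/12-aM}{\delta}&\le-\frac{25}{144}-\Big(\frac23-\gamma\Big)\frac{7+51\gamma}{36}+\frac{53\gamma(11-24\gamma)}{192}\\
&=-\frac{131}{432}+\frac{439}{192}\gamma-\frac{125}{24}\gamma^2
\le-0.3+2.3\gamma-5\gamma^2<0 .\qedhere
\end{align*}
\end{proof}

We can now prove Theorem \ref{A}. Lemma \ref{thr} gives (1), and together with Lemma \ref{real} for $N=4$ it gives (2). Part (3) follows from Lemmas \ref{thr} and \ref{low} and the inequality $\pi^2<10$. \qed

\section{Proofs of Theorems \ref{B} and \ref{C}}

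\begin{proof}[Proof of Theorem \ref{B}]
We use the triple $(0,0,h)$, so that $y_\xi\in C^2_T$ and $F(y_\xi)=h+s(\xi)$. Let $\lambda(Q)$ be the principal periodic eigenvalue of $-D^2-cD+Q$. It is increasing in $Q$. Pairing $DF(y_\xi)\partial_\xi y_\xi=s'(\xi)$ with the principal adjoint eigenfunction shows that $s'(\xi)$ is a positive smooth multiple of $a-\lambda(3y_\xi^2)$. By Lemma \ref{mult}, at most one zero of $s$ has $s'\ge0$. Hence
\begin{equation}\label{inj}
F\text{ is one-to-one on }\{x\in C^2_T:\lambda(3x^2)\le a\}\supset\Sigma .
\end{equation}

\emph{The shape of $s$.} We claim that $s$ is strictly increasing on the closed set $\Xi=\{s'\ge0\}$. Suppose that $\xi_1<\xi_2$ lie in $\Xi$ and $s(\xi_2)\le s(\xi_1)$. Put $x_i=y_{\xi_i}$, $w=x_2-x_1>0$ and $Q=x_1^2+x_1x_2+x_2^2$. Then $w$ is an upper solution of
\[
Y''+cY'+aY-(Q/w^2)Y^3=0,
\]
and small positive constants are lower solutions. So there is a periodic solution with $0<Y\le w$. For $\theta=Y/w$ we get $F(\theta x_1)=F(\theta x_2)$ and $\lambda(3\theta^2x_i^2)\le\lambda(3x_i^2)\le a$. This contradicts (\ref{inj}) and proves the claim.

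The claim rules out gaps in $\Xi$. In view of the limits of $s$, the set $\Xi$ is therefore empty, a point, or a compact interval. If it is a point, then $s'=s''=0$ there, and the corresponding $y_\xi$ lies in $C$. If it is a proper interval, each value in $s(\Xi)$ is taken at least twice. Lemma \ref{mult} then gives $s'>0$ in the interior of $\Xi$ and $s''\ne0$ at its endpoints. Let $A_j$ be the set of regular values of $F$ with $j$ preimages. The counts in (1)--(3), and statement (4), now follow.

\emph{The components.} By evaluating (\ref{duf}) at the extrema of $x$, we see that $F$ is proper. So $A_1$ and $A_3$ are open. The set $A_3$ is the image of the star-shaped set $\{\lambda(3x^2)<a\}$, and hence is connected.

If $\pm h>h_0$, every solution has $3x^2>a$, so $h\in A_1$. By the shape of $s$, every point of $A_1$ can be joined within $A_1$ to one of these two convex sets by adding constants. To join the two sets, take $h=F(r\sin\omega t)$ with $r$ large. The symmetry $x(t)\to-x(t+T/2)$ makes $s$ odd, and $s'(0)<0$ by Lemma \ref{max}(2). The interval $\Xi$ is symmetric and misses $0$, so it is empty. Thus $h+\R\subset A_1$, and $A_1$ is connected.

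\emph{Stability.} Let $x=y_\xi$ be a solution, and let $\Delta(\mu)$ be the discriminant of the Hill equation $v''+(\mu-c^2/4-3x^2)v=0$. It decreases strictly from $+\infty$ to $-2$ as $\mu$ increases up to the first antiperiodic eigenvalue \cite{MW}, which is at least $\Lambda$. On this branch, $\Delta=2\cosh(cT/2)$ at $\mu=\lambda(3x^2)$. The Floquet multipliers of $x$ are the roots of
\[
\nu^2-e^{-cT/2}\Delta(a)\nu+e^{-cT}=0 .
\]
If $s'(\xi)>0$, both lie in the open unit disc, so $x$ is asymptotically stable. If $s'(\xi)<0$, one lies in $(0,1)$ and the other exceeds $1$, so $x$ is a saddle, of index $-1$.

If $x\in\Sigma$, adding a suitable small constant to $h$ either removes $x$ (when $x\notin C$) or turns it into a single saddle (when $x\in C$). So $x$ has index $0$ or $-1$ as a fixed point of the Poincar\'e map. Dancer and Ortega \cite{DO} proved that a stable isolated fixed point of an orientation-preserving local homeomorphism of the plane has index $1$. Hence $x$ is unstable.

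\emph{Folds and cusps.} Let $a<a_*$. In the coordinates given by $\Phi$, the map $F$ has the form $(\xi,h)\mapsto h+s(\xi,h)$, where $\bar h=0$. Here $\Sigma=\{s'=0\}$ and $C=\{s'=s''=0\}$. The differential of $s'$ does not vanish on $\Sigma$, since $\frac{d}{dr}\lambda(3r^2x^2)>0$ for $r>0$ and $x\ne0$. On $C$ we have $s'''<0$ by Lemma \ref{der}, because $a$ is not critical. So the differentials of $s'$ and $s''$ are independent there. These are the conditions that define folds and cusps (see \cite{MST}), and (5) follows.
\end{proof}

Since $F|_\Sigma$ is proper and injective, it is a homeomorphism onto its image. So for $a<a_*$ the set $F(C)$ is a topological hypersurface of $F(\Sigma)$, as also conjectured in \cite{CL}.

\begin{remark}
On the whole range $0<a<\Lambda$, the count and stability statement of \cite{CL} for $0<h<h_0$ extends to $|h|<h_0$. Indeed, $F(\pm\sqrt{a/3})=\pm h_0$, so by Lemma \ref{max}(1) no solution takes the values $\pm\sqrt{a/3}$. Then $3x^2-a$ has a strict sign, and every solution is nondegenerate. The number of solutions is therefore the same as for $h=0$, where multiplication by $x'$ shows that it is three. Their stability is decided by the sign of $s'$, as above.
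\end{remark}

\begin{proof}[Proof of Theorem \ref{C}]
The first statement follows from $c^2/6<\frac23\Lambda<a_*$. For the second, we perturb a continuum of periodic solutions, as Lins Neto \cite{LN} did for first-order Abel equations. By Lemma \ref{real}, we may assume that $c^2/6<a<c^2/4$, and it suffices to find an admissible equation with $N$ solutions.

The functions $1/(j+b)$, $1\le j\le N+1$, are linearly independent on $0\le b\le1$. So there is a smooth $\Theta$ such that $\int_0^1\Theta(b)(j+b)^{-1}db$ has the sign $(-1)^j$ for these $j$. Define $\nu(b)>0$ by $2\nu-1/\nu=\Theta$. Since $\sqrt{3a}/c>1/\sqrt2$, we can scale $\Theta$ down so that $\nu<\sqrt{3a}/c$. Let $\beta(\tau)$ be the periodic function that rises from $0$ to $1$ with $\beta'=\nu(\beta)$ and returns with $\beta'=-\nu(\beta)$. Let $P$ be its period. Then
\[
\mathcal M(\kappa):=\int_0^P\frac{2\beta'^2-1}{\kappa+\beta}\,d\tau=2\int_0^1\frac{\Theta(b)}{\kappa+b}\,db
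\]
alternates in sign at $\kappa=1,\dots,N+1$. After a slight mollification, $\beta$ is smooth, this alternation persists, and still $0\le\beta\le1$ and $|\beta'|<\sqrt{3a}/c$.

Put $\varepsilon=P/T$ and $3u(t)=c\beta'(\varepsilon t)+\varepsilon\beta''(\varepsilon t)$. For large $T$ the triple $(u,a,0)$ is admissible, and its equation is $y''+cy'=y^3+3uy^2$. The substitution $y(t)=-\varepsilon/w(\varepsilon t)$, with $w=\kappa+\beta+v$, turns this into
\[
\varepsilon v''+cv'=\varepsilon\mathcal N,\qquad \mathcal N=\frac{2w'^2-1}{w}.
\]
On $C_P$, the operator $(\varepsilon D+c)^{-1}$ has norm at most $1/c$. For small $\varepsilon$ and $1\le\kappa\le N+1$, the contraction principle therefore gives a $P$-periodic $v$ of mean zero such that
\[
\varepsilon v''+cv'=\varepsilon(\mathcal N-\overline{\mathcal N}).
\]
This $v$ is $O(\varepsilon)$ in $C^1$ and depends continuously on $\kappa$. The function $P\overline{\mathcal N}=\mathcal M(\kappa)+O(\varepsilon)$ has at least $N$ zeros. They give $N$ solutions, which are distinct because $\bar w=\kappa+\bar\beta$.

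It follows that $a_*\to c^2/6$, and hence $a_*/\Lambda\to2/3$, as $T\to\infty$.
\end{proof}

We close with two questions that our results leave open.
\begin{enumerate}
\item For finite $T$, the number $a_*$ is characterized exactly but is not given in closed form. What are the minimizing pairs $(u,q)$, and is $a_*/\Lambda$ a decreasing function of $cT$?
\item Theorem \ref{B} proves the detailed form of the cusp conjecture of \cite{CL} for $a<a_*$, but it does not construct global changes of variables taking $F$ to Whitney's normal form. Can these be obtained by the methods of \cite{MST}?
\end{enumerate}

\end{document}
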